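# A short proof of the Antieau–Gepner–Heller vanishing theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a small stable $\infty$-category with a bounded $t$-structure. Antieau, Gepner and Heller proved that $K_{-1}(E)=0$, and that all negative $K$-groups vanish if the heart is noetherian. We give short, independent proofs of both statements. The first lifts idempotents from a single Verdier quotient by truncation. The second rests on an explicit two-term resolution, which gives regularity and the Hilbert basis theorem for the Laurent extension of $E$ at the same time.

## 1. Introduction

Throughout, $K$ is nonconnective $K$-theory and indexing is homological.

**Theorem** ([AGH, Theorems 1.1–1.3]). *Let $E$ be a small stable $\infty$-category with a bounded $t$-structure, and let $A$ be its heart.*

* **(A)** $K_{-1}(E)=0$.
* **(B)** *If $A$ is noetherian, then $K_{-n}(E)=0$ for all $n\ge 1$.*
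* **(C)** *If $A$ is noetherian, then the natural map $K(A)=K(D^b(A))\to K(E)$ is an equivalence.*

### Previous work

Bass [Ba] proved the vanishing of negative $K$-theory for regular noetherian rings. Schlichting [Sch] proved (A) and (B) for $E=D^b(A)$. Barwick [Bar] proved the connective version of (C) for arbitrary hearts. The noetherian hypothesis cannot be dropped from (B), by Neeman [N2], or from (C), by Ramzi–Sosnilo–Winges [RSW]. Efimov [Ef] determined the degrees in which (C) holds without it.

The simplest proof of the Theorem that I know of in the literature is the original one. The later papers [BL], [N3] and [Ef] quote (A) and (B) from [AGH]. Related Hilbert basis theorems are proved in [BLü] for additive categories and in [HR] for $t$-structures on linear categories.

### What is new

The contribution is the proof, which differs from the original at both of its difficult points.

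**For (A),** [AGH, §§2.4–2.5] enlarges $E$ in three ways, using $\kappa$-compact objects to control size. It then develops a criterion for excisive squares in terms of adjointability, and verifies it in iterated ind-completions.

We keep only the easiest enlargement $F$, together with its Eilenberg swindle. We observe that an idempotent of $F/E$ lifts to $F$ after truncating far enough. This replaces the square, the other two enlargements, and all the excision theory.

**For (B),** the reduction to Laurent extensions is Bass's, and we keep it. The real work is to show that $E[t^{\pm1}]$ again has a bounded $t$-structure with noetherian heart. In [AGH, §§2.3 and 3.2] this takes three steps:

1. Invoke Swan's categorical Hilbert basis theorem.
2. Prove regularity of the polynomial extension, treating torsion and torsion-free objects separately.
3. Pass to the Laurent extension by a theorem on $t$-structures on Verdier quotients.

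We replace all three by one short exact sequence (Lemma 2). The basis theorem becomes a consequence. Tensor products and dualizability of presentable categories [AGH, §3.1] are not needed either.

This also bypasses a faulty step. The proof of Proposition 3.14 in the arXiv version of [AGH] treats the kernel of a surjection $a[s]\to\tau$, with $s$ injective on $\tau$, as a graded subobject. That fails for $k[s]\to k[s]/(s-1)$.

Part (C) follows from (B) and Barwick's theorem, as in [AGH]. No result of [AGH] is used below.

## 2. Standard facts

A *thick* subcategory is a full stable subcategory closed under retracts. We write $(-)^\natural$ for idempotent completion, $(-)^\omega$ for compact objects, and $\operatorname{map}$ for mapping spectra. A stable $\infty$-category is idempotent complete if and only if its homotopy category is [HA, Lemma 1.2.4.6]. In that case $K_0$ is the Grothendieck group.

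Parts (A) and (B) use three general theorems, none of which involves $t$-structures.

* **Localization** [BGT]. If $N$ is thick in a small idempotent complete stable $\infty$-category $F$, then $K(N)\to K(F)\to K((F/N)^\natural)$ is a fibre sequence. The homotopy category of $F/N$ is the usual Verdier quotient.
* **Additivity** [BGT]. A cofibre sequence $f\to g\to h$ of exact functors gives $g_*=f_*+h_*$ on $K$-groups.
* **Neeman–Thomason** [N1, Theorem 2.1]. Let $S$ be a set of compact objects in a compactly generated stable $\infty$-category $H$, and let $N$ be the thick subcategory it generates. Put $S^\perp=\{X:\operatorname{map}(s,X)=0\text{ for all }s\in S\}$. Then the inclusion $S^\perp\subset H$ has a left adjoint, which induces $(H^\omega/N)^\natural\simeq(S^\perp)^\omega$. In particular, $N=H^\omega$ if $S^\perp=0$.

For any $t$-structure, short exact sequences in the heart are cofibre sequences, and a bounded object is a finite extension of shifts of its homotopy objects $\pi_n$. The long exact sequence of homotopy objects gives the following.

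> $(*)$ Suppose a full additive subcategory of the heart is closed under kernels, cokernels and extensions (hence also under retracts). Then the objects with all $\pi_n$ in this subcategory form a thick subcategory. So do the bounded ones, and so do the bounded above ones.

Fix $E$ and $A$ as in the Theorem, and put $C=\operatorname{Ind}(E)$. The pair $(\operatorname{Ind}(E_{\ge0}),\operatorname{Ind}(E_{\le0}))$ is a $t$-structure on $C$ extending that of $E$ [SAG, Lemma C.2.4.3]. Indeed, orthogonality holds because the objects of $E$ are compact, and the truncation sequences are obtained by ind-extending $\tau_{\ge0}\to\mathrm{id}\to\tau_{\le-1}$.

In particular, truncations commute with filtered colimits. Writing $B$ for the heart of $C$, this has three consequences.

* Coproducts and filtered colimits in $B$ are exact and are computed in $C$.
* Every object of $B$ is a filtered colimit of objects of $A$.
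* We have $x\simeq\operatorname{colim}_n\tau_{\ge-n}x$ for all $x\in C$, since this holds for $x\in E$.

Since $E$ is stable and closed under truncations, $A$ is closed under kernels, cokernels and extensions in $B$. Moreover, $E$ consists exactly of the bounded objects of $C$ with all $\pi_n$ in $A$. By $(*)$, $E$ is thick in $C$, and so is idempotent complete.

## 3. Proof of (A)

Let $F\subset C$ consist of the objects $x$ that lie in some $C_{\le m}$ and have all $\pi_nx$ in $A$. It is thick in $C$ by $(*)$, hence idempotent complete. For $x\in F$, each $\tau_{\ge-n}x$ lies in $E$. Thus $x$ is a sequential colimit of objects of $E$, and $F$ is essentially small.

The exact functor $Wx=\bigoplus_{k\ge0}x[-2k]$ preserves $F$, because each $\pi_nWx=\bigoplus_{k\ge 0}\pi_{n+2k}x$ is a finite sum. Since $W\simeq\mathrm{id}\oplus W[-2]$, additivity gives $W_*=\mathrm{id}+W_*$. Hence $K(F)=0$.

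**Lemma 1.** *The quotient $F/E$ is idempotent complete.*

*Proof.* We work in homotopy categories and abbreviate the functor $\tau_{\le-n}$ by a subscript $n$. For $x\in F$, the natural map $x\to x_n$ has fibre in $E$, so it is invertible in $F/E$. Since the objects of $E$ are bounded, we also have:

1. If the fibre of a map $s$ lies in $E$, then $s_n$ is invertible for $n\gg0$.
2. If a map $h$ factors through an object of $E$, then $h_n=0$ for $n\gg0$.

Let $e$ be an idempotent endomorphism of $x$ in $F/E$. Write $e=s^{-1}f$, where $f,s\colon x\to y$ are maps in $F$ and the fibre of $s$ lies in $E$. By (1), for large $n$ the endomorphism $g=s_n^{-1}f_n$ of $x_n$ is defined in $F$. It corresponds to $e$ under the isomorphism $x\cong x_n$ in $F/E$.

The map $g^2-g$ vanishes in $F/E$, so it factors through an object of $E$. By (2), for $m\gg n$ the endomorphism $g_m$ of $x_m$ is idempotent in $F$, and therefore splits. It still corresponds to $e$, so $e$ splits. ∎

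Localization now gives an exact sequence
$$K_0(F)\to K_0(F/E)\to K_{-1}(E)\to K_{-1}(F)=0.$$
The first map is onto, because $F\to F/E$ is essentially surjective. Hence $K_{-1}(E)=0$. ∎

## 4. The Laurent extension

Let $D=\operatorname{Fun}(B\mathbb Z,C)$ be the $\infty$-category of objects of $C$ equipped with an automorphism $t$, and define
$$E[t^{\pm1}]=D^\omega.$$
The forgetful functor $D\to C$ is conservative and preserves colimits. Its left adjoint is
$$Lx=\bigoplus_{i\in\mathbb Z}x\,e_i,$$
where the symbols $e_i$ label the copies of $x$ and $t$ acts by $e_i\mapsto e_{i+1}$. Hence $L(E)$ is a set of compact generators of $D$, and it generates $D^\omega$ as a thick subcategory.

Give $D$ the pointwise $t$-structure. Its heart $D^\heartsuit$ is the category of objects of $B$ with an automorphism. Both $L$ and filtered colimits are $t$-exact. Call $M\in D^\heartsuit$ *finitely generated* if it is a quotient of $La$ for some $a\in A$.

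**For the rest of this section, assume that $A$ is noetherian.** Then $A$ is closed under subobjects in $B$, and hence under quotients. Indeed, a subobject of $a\in A$ is a directed union of images of maps $a_j\to a$ with $a_j\in A$. These images lie in $A$, so one of them is the whole union.

**Lemma 2.** *Every finitely generated $M\in D^\heartsuit$ has a resolution*
$$0\to Lb\to Lc\to M\to0\qquad\text{with } b,c\in A.$$

*Proof.* Choose an epimorphism $La\to M$. Replacing $a$ by its image, we may assume that $a\subset M$ and $M=\sum_{i\in\mathbb Z}t^ia$. For $j\ge 0$ put
$$M_j=a+ta+\dots+t^ja\ \in A.$$
The automorphism $t$ induces epimorphisms
$$a\twoheadrightarrow M_1/M_0\twoheadrightarrow M_2/M_1\twoheadrightarrow\cdots.$$
Since $a$ is noetherian, these are eventually isomorphisms. Fix $k$ such that
$$t^m\colon M_{k+1}/M_k\xrightarrow{\ \cong\ }M_{k+m+1}/M_{k+m}\qquad\text{for all }m\ge0.\tag{$\dagger$}$$

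Consider the complex in $D^\heartsuit$
$$R\colon\qquad 0\to LM_k\xrightarrow{\ d\ }LM_{k+1}\xrightarrow{\ \varepsilon\ }M\to0,$$
whose maps are given on summands by
$$d(xe_i)=(tx)e_i-xe_{i+1},\qquad\varepsilon(ye_i)=t^iy.$$
We show that $R$ is exact. As a complex in $B$, it has subcomplexes
$$R_m\colon\qquad 0\to\bigoplus_{0\le i<m}M_ke_i\to\bigoplus_{0\le i\le m}M_{k+1}e_i\to M_{k+m+1}\to0\qquad(m\ge0).$$
The complex $R_0$ is the identity map of $M_{k+1}$, so it is exact. For $m\ge1$, the quotient $R_m/R_{m-1}$ is
$$0\to M_k\xrightarrow{\ -\mathrm{incl}\ }M_{k+1}\xrightarrow{\ t^m\ }M_{k+m+1}/M_{k+m}\to0,$$
which is exact by $(\dagger)$. So every $R_m$ is exact. Finally, $R$ is the increasing union of the translates $t^{-m}R_{2m}$, and filtered colimits in $B$ are exact. ∎

**Proposition 3.** *The $t$-structure of $D$ restricts to a bounded $t$-structure on $E[t^{\pm1}]$ with noetherian heart. Moreover, $L_*\colon K_0(E)\to K_0(E[t^{\pm1}])$ is onto.*

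*Proof.* We first show that an object $M\in D^\heartsuit$ is finitely generated if and only if it is compact in $D$. If $M$ is finitely generated, Lemma 2 exhibits it as the cofibre of a map of compact objects. Conversely, write the underlying object of $M$ as a filtered colimit of objects $a_j\in A$. Then $M$ is the directed union of the images of the maps $La_j\to M$. If $M$ is compact, its identity factors through one of these images, so $M$ is finitely generated.

Let $A'\subset D^\heartsuit$ be the category of these objects.

* It is closed under quotients, by finite generation.
* It is closed under extensions, by compactness.
* It is closed under subobjects, because $M'\subset M$ is the fibre of the map $M\to M/M'$ of compact objects.

In particular, the union of an ascending chain of subobjects of $M\in A'$ is compact, so the chain stabilizes. Thus $A'$ is a noetherian abelian category.

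By $(*)$, the bounded objects of $D$ with all $\pi_n$ in $A'$ form a thick subcategory. It lies in $D^\omega$ because $A'$ does, and it contains $L(E)$ because $L$ is $t$-exact. So it equals $D^\omega$, which proves the first claim.

Consequently $K_0(D^\omega)$ is generated by the classes of objects $M\in A'$, and Lemma 2 gives $[M]=[Lc]-[Lb]$. ∎

## 5. Proofs of (B) and (C)

The next lemma is the easy part of Bass's fundamental theorem, and it does not involve the $t$-structure. The argument is the usual one (compare [Sch] and [AGH]); we include it for completeness.

**Lemma 4.** *For every $n\in\mathbb Z$, the group $K_{n-1}(E)$ is a subquotient of the cokernel of $L_*\colon K_n(E)\to K_n(E[t^{\pm1}])$.*

*Proof.* Let $H=\operatorname{Fun}(B\mathbb N,C)$ be the $\infty$-category of objects of $C$ with an endomorphism $t$. It contains $D$ as the full subcategory where $t$ is invertible. The forgetful functor $U\colon H\to C$ has a left adjoint $Px=\bigoplus_{i\ge0}xe_i$. As before, $P(E)$ is a set of compact generators.

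The endomorphism $t$ of $U$ corresponds by adjunction to an endomorphism $\sigma$ of $P$, namely the shift $e_i\mapsto e_{i+1}$. Put $Q=\operatorname{cofib}(\sigma)\colon E\to H^\omega$. Then, naturally in $x\in E$,
$$UQx\simeq x,\qquad\operatorname{map}(Qx,X)\simeq\operatorname{map}\bigl(x,\operatorname{fib}(t\colon UX\to UX)\bigr).$$
Let $N\subset H^\omega$ be the thick subcategory generated by $Q(E)$.

The second formula shows that $Q(E)^\perp=D$. Neeman–Thomason and localization therefore give an exact sequence
$$K_n(H^\omega)\to K_n(D^\omega)\xrightarrow{\ \partial\ }K_{n-1}(N)\to K_{n-1}(H^\omega).$$
The left adjoint $H\to D$ carries $P$ to $L$, so $\partial$ factors through $\operatorname{coker}L_*$.

The first formula shows that $U$ maps $N$ into $E$ and that $Q_*\colon K_{n-1}(E)\to K_{n-1}(N)$ is split injective. By additivity, its composite with $K_{n-1}(N)\to K_{n-1}(H^\omega)$ is $P_*-P_*=0$. So $K_{n-1}(E)$ embeds in the image of $\partial$. ∎

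**Proof of (B).** We induct on $n\ge1$, for all $E$ with noetherian heart at once. By Lemma 4, it suffices to show that
$$L_*\colon K_{1-n}(E)\to K_{1-n}(E[t^{\pm1}])$$
is onto. For $n=1$ this is part of Proposition 3. For $n>1$ the target vanishes by the inductive hypothesis, which applies to $E[t^{\pm1}]$ by Proposition 3. ∎

**Proof of (C).** The map is induced by the realization functor $D^b(A)\to E$, which is $t$-exact and is the identity on hearts. Barwick's theorem [Bar, Theorem 6.1] says that, for a small stable $\infty$-category with a bounded $t$-structure, the inclusion of the heart induces an equivalence on connective $K$-theory.

Apply this to $D^b(A)$ and to $E$, both of which are idempotent complete by §2. It follows that $K_n(D^b(A))\to K_n(E)$ is an isomorphism for $n\ge0$. For $n<0$ both groups vanish by (B). ∎
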